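\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\pH}{{}^{\mathfrak{p}}\mathcal{H}}
\newcommand{\Om}[1]{\underline{\Omega}_{X}^{#1}}
\newcommand{\IOm}[1]{I\underline{\Omega}_{X}^{#1}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lcdef}{lcdef}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
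\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Depth and comparison for pre-$k$-rational singularities]{A short proof of the depth and comparison theorems for pre-$k$-rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal complex variety with pre-$k$-rational singularities. Hiatt showed that the Du Bois complexes $\Om{p}$ have depth at least $k+2$ when $k\leq \dim X-2$, and that they agree in degrees $\leq k$ with their analogues for intersection cohomology. He also compared the mixed Hodge structures $H^{i}_{c}(X,\Q)$ and $IH^{i}_{c}(X,\Q)$. We prove these results directly from the basic formalism of mixed Hodge modules. The comparisons are read off from the stalks of the intersection complex, and the depth bound is checked term by term on its graded de Rham complexes.
\end{abstract}

\maketitle

\section*{Introduction}

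Higher versions of Du Bois and rational singularities were first studied for hypersurfaces and local complete intersections \cite{MOPW} \cite{JKSY} \cite{FL}. For other varieties we use the vanishing conditions singled out in \cite{SVV}. Throughout, $X$ is an irreducible, normal, quasi-projective complex variety, $n$ is its dimension, and $S$ is its singular locus. We write $\Om{p}$ for the $p^{th}$ Du Bois complex and $\D=\bR\cH om_{\cO_X}(\bullet,\omega_X^{\bullet})$ for the Grothendieck duality functor.

\begin{defn}
Let $k\geq 0$. The singularities of $X$ are pre-$k$-Du Bois if $\cH^{i}(\Om{p})=0$ for $i>0$ and $0\leq p\leq k$. They are pre-$k$-rational if
$$\cH^{i}(\D(\Om{n-p})[-n])=0\quad\text{for $i>0$ and $0\leq p\leq k$.}$$
\end{defn}

The case $k=0$ of the second condition is that of rational singularities. In that case Arapura and Hiatt \cite{AH} compared the cohomology of $X$ with its intersection cohomology. Hiatt extended their results to every $k$, and the purpose of this paper is to give a simpler proof of his theorems. The first one is global.

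\begin{thm}\cite[Thm.~0.3]{Hi}\label{ThmA}
Suppose $X$ has pre-$k$-rational singularities. For every $i$ and $0\leq p\leq k$, the natural maps
$$Gr^{p}_{F}H^{i}_{c}(X,\C)\to Gr^{p}_{F}IH^{i}_{c}(X,\C),\qquad
Gr^{i-p}_{F}H^{i}_{c}(X,\C)\to Gr^{i-p}_{F}IH^{i}_{c}(X,\C)$$
are bijective. The map $H^{i}_{c}(X,\Q)\to IH^{i}_{c}(X,\Q)$ is bijective for $i\leq 2k+1$ and injective for $i=2k+2$.
\end{thm}

The main theorem is local. For a closed subset $Z\subseteq X$ and a complex $E\in D^{b}_{coh}(\cO_X)$, set
$$\depth_{Z}(E):=\inf\{i\mid \cH^{i}_{Z}(E)\neq 0\},$$
and let $\depth(E)$ be the minimum of $\depth_{\{x\}}(E)$ over the closed points $x\in X$. The intersection complex Hodge module $IC^{H}_{X}$ gives complexes
$$\IOm{p}:=Gr^{F}_{-p}DR(IC^{H}_{X})[p-n]$$
and natural maps $\Om{p}\to\IOm{p}$.

\begin{thm}\cite[Thm.~0.4]{Hi}\label{ThmB}
Suppose $X$ has pre-$k$-rational singularities, with $k\leq n-2$, and let $0\leq p\leq n$. Then
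$$\depth(\Om{p})\geq k+2,$$
and $\cH^{i}(\Om{p})\to\cH^{i}(\IOm{p})$ is bijective for $i\leq k$ and injective for $i=k+1$.
\end{thm}

Hiatt also bounds the depth along $S$ \cite[Thm.~0.5]{Hi}. Our argument treats all closed subsets at once, and his two bounds are the cases $Z=\{x\}$ and $Z=S$ of the following statement.

\begin{thm}\label{ThmC}
Suppose $X$ has pre-$k$-rational singularities, and let $Z\subset X$ be closed of codimension at least $k+2$. Then
$$\depth_{Z}(\Om{p})\geq k+2\quad\text{for $0\leq p\leq n$.}$$
\end{thm}

In \cite{Hi}, Theorem \ref{ThmB} is proved by an induction on $k$ that starts from \cite{AH}. The inductive step uses the global Theorem \ref{ThmA}, an extension of a lemma of Kebekus and Schnell \cite[Lemma 6.8]{KS}, and a second induction by general hyperplane sections. The bound along $S$ takes another slicing argument and Siu's coherence theorem. Burke has since given a short proof of the comparison of cohomology sheaves \cite[Prop.~3.8]{Bu2}, based on weight and duality results of Park and Popa \cite{PP}. He also has a second proof of the depth bound at closed points (see \cite[Rmk.~2.4]{Hi} and \cite{Bu1}). Both \cite{Hi} and \cite{Bu2} start from the isomorphisms $\Om{p}\simeq\IOm{p}$ for $p\leq k$, which for pre-$k$-rational singularities are supplied by \cite{SVV} and \cite{PSV}.

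We use none of these results. Apart from standard properties of mixed Hodge modules and dualizing complexes, the proof consists of two observations.
\begin{enumerate}
\item The comparisons can be checked on stalks. Hodge symmetry is then needed only for ordinary Hodge structures, and one lemma yields both the local and the global comparison.
\item The term of degree $i$ in $\IOm{p}$ is a vector bundle tensored with a sheaf $G_i$ that does not depend on $p$, and $\depth_Z(G_i)\geq k+2-i$. This gives the depth bound for all $p$ and $Z$, with no slicing and no global argument.
\end{enumerate}
The isomorphisms $\Om{p}\simeq\IOm{p}$ for $p\leq k$, the implication from pre-$k$-rational to pre-$k$-Du Bois, and the Kebekus--Schnell extension theorem for rational singularities all come out as consequences. In the last section we note that the same is true of the Park--Popa bound on the local cohomological defect.

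The idea of combining weights with Hodge symmetry to study the cone of $\Q^{H}_{X}[n]\to IC^{H}_{X}$ comes from \cite{AH}, \cite{PP} and \cite{Hi}. Other precedents are recorded in Remarks \ref{credit1} and \ref{credit2}.

\section{pre-$k$-rational singularities and stalks of the intersection complex}

We first recall what we need from Saito's theory. Let $W$ be a quasi-projective variety, embedded as a closed subvariety of a smooth variety $Y$. A mixed Hodge module $\cN$ on $W$ has an underlying filtered \emph{right} $\cD_Y$-module, which we also call $\cN$. For $\cM\in D^{b}MHM(W)$, we denote its cohomology modules by $\pH^{e}(\cM)$ and its stalk at a closed point by $\cM_x:=i_x^{*}\cM$. We put
$$\Omega^{p}(\cM):=Gr^{F}_{-p}DR(\cM)[p]\in D^{b}_{coh}(\cO_W).$$
The functor $\Omega^p$ preserves exact triangles. Local cohomology is taken in the Zariski topology, and the ungraded de Rham complex in the analytic topology.

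\begin{enumerate}
\item[(S1)] By the definition of the de Rham complex, for a mixed Hodge module $\cN$ the term of degree $i$ in $\Omega^{p}(\cN[-e])$ is
$$Gr^{F}_{i-e}\cN\otimes\wedge^{e-p-i}T_Y .$$

\item[(S2)] We have $\D(\Omega^{p}(\cM))\simeq\Omega^{-p}(\D\cM)$. If $W$ is projective, then
$$Gr^{p}_{F}H^{p+i}(W,\cM)\cong H^{i}(W,\Omega^{p}(\cM)).$$
See \cite[\S\S 2.3--2.4]{Sa88} and \cite[Thm.~2.14, \S 4]{Sa90}.

\item[(S3)] Let $U$ be smooth of dimension $d$. A mixed Hodge module on $U$ whose perverse sheaf is a shifted local system has the form $V[d]$, with $V$ a variation of mixed Hodge structure \cite[Thm.~3.27]{Sa90}. Its dual is $V^{\vee}(d)[d]$, and
$$F_{r}(V[d])=\omega_U\otimes F^{-r-d}V,\qquad F_{r}\D(V[d])=\omega_U\otimes F^{-r}V^{\vee}.$$

\item[(S4)] Let $j:U\hookrightarrow W$ be the inclusion of the complement of a hypersurface section in a closed subvariety. If $\cN$ is a mixed Hodge module on $U$, then $j_!\cN$ and $j_*\cN$ are mixed Hodge modules, and
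$$F_r\cN=0\quad\Longrightarrow\quad F_r(j_!\cN)=F_r(j_*\cN)=0.$$
Indeed, a closed embedding does not change the first nonzero index of $F$ on a right $\cD$-module. So, locally and after a graph embedding, $j$ is the inclusion of the complement of a smooth divisor $t=0$. The $r^{th}$ step of the Hodge filtration is then $\sum_{a\geq0}(V_{<0}\cap j_*F_{r-a}\cN)\partial_t^{a}$ for $j_!\cN$, and the same with $V_0$ in place of $V_{<0}$ for $j_*\cN$. Here $V_\bullet$ is the Kashiwara--Malgrange filtration. See \cite[3.2.2--3.2.3]{Sa88} and \cite[2.8]{Sa90}.

\item[(S5)] We have $\Omega^{p}(\Q^{H}_{X})\simeq\Om{p}$ \cite{Sa00}. The modules $\pH^{e}(\Q^{H}_{X})$ vanish for $e>n$, and $IC^{H}_{X}$ is a quotient of $\pH^{n}(\Q^{H}_{X})$. It is pure of weight $n$, with $\D(IC^{H}_{X})\cong IC^{H}_{X}(n)$. The functors $i_x^*$ do not increase weights. See \cite[\S 4.5]{Sa90}.
\end{enumerate}

Set $\cI:=IC^{H}_{X}[-n]$, and let $\cK$ be the cone of the natural map $\Q^{H}_{X}\to\cI$. We get exact triangles
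\begin{equation}\label{triangle}
\Om{p}\longrightarrow\IOm{p}\longrightarrow\Omega^{p}(\cK)\xrightarrow{+1}.
\end{equation}
From (S2) and (S5) we also have
\begin{equation}\label{selfdual}
\IOm{n-p}\simeq\D(\IOm{p})[-n].
\end{equation}
The module $IC^{H}_{X}$ is a quotient of $j_!\Q^{H}_{U}[n]$ for a smooth dense open set $U$ as in (S4), so $F_{-n-1}IC^{H}_{X}=0$. Writing $G_i:=Gr^{F}_{i-n}IC^{H}_{X}$, we see from (S1) that
\begin{equation}\label{terms}
\IOm{p}=\Big[\,G_0\otimes\wedge^{n-p}T_Y\to G_1\otimes\wedge^{n-p-1}T_Y\to\cdots\to G_{n-p}\,\Big],
\end{equation}
in degrees $0,\dots,n-p$. This complex is zero for $p>n$, and hence acyclic for $p<0$ by \eqref{selfdual}. We say that a complex \emph{is a sheaf} if it has no cohomology outside degree $0$.

\begin{lemma}\label{stalks}
Let $k\geq-1$, and suppose $\IOm{p}$ is a sheaf for all $p\leq k$. Then, for every closed point $x\in X$,
$$Gr^{a}_{F}H^{\ell}(\cK_x)=0\quad\text{unless}\quad k<a<\ell-k.$$
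\end{lemma}

\begin{proof}
A normal variety is locally analytically irreducible, so $\Q\to H^{0}(\cI_x)$ is an isomorphism. Hence $H^{\ell}(\cK_x)$ vanishes for $\ell\leq0$ and equals $H^{\ell}(\cI_x)$ for $\ell>0$.

Fix $\ell>0$ and put $r=\min\{\ell,k+1\}$. The graded pieces of $DR(\cI)/F_{-r}DR(\cI)$ are the complexes $\IOm{p}[-p]$ with $p<r$. Each has cohomology only in degree $p<\ell$. Therefore
$$\cH^{\ell}(F_{-r}DR(\cI))_x\longrightarrow\cH^{\ell}(DR(\cI))_x=H^{\ell}(\cI_x)\otimes\C$$
is surjective. Its image lies in $F^{r}$, because the adjunction map $\cI\to i_{x*}\cI_x$ induces a map of filtered de Rham complexes. So $F^{r}$ is the whole of $H^{\ell}(\cI_x)\otimes\C$.

Let $(a,b)$ be a Hodge type occurring in $H^{\ell}(\cI_x)$. We have just shown that $a\geq r$. The type $(b,a)$ occurs as well, so $b\geq r$. By (S5), $a+b\leq\ell$. Thus $2r\leq\ell$, which rules out $r=\ell$. Hence $r=k+1$, and we obtain $a>k$ and $\ell-a\geq b>k$.
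\end{proof}

\begin{lemma}\label{spread}
Let $W$ be a quasi-projective variety, $\cM\in D^{b}MHM(W)$, and $k$ an integer. Suppose that, for every closed point $x$, we have $Gr^{a}_{F}H^{\ell}(\cM_x)=0$ unless $k<a<\ell-k$. Then
$$\cH^{i}(\Omega^{p}(\cM))=0\quad\text{and}\quad Gr^{p}_{F}H^{p+i}_{c}(W,\cM)=0\qquad\text{whenever $p\leq k$ or $i\leq k$.}$$
\end{lemma}

\begin{proof}
Extension by zero preserves the hypothesis, so we may assume $W$ is projective. By (S2), the second vanishing then follows from the first.

Choose closed subsets $W=W_0\supset W_1\supset\cdots\supset W_s=\emptyset$, each cut out of the previous one by a hypersurface, such that every difference $U=W_\nu\setminus W_{\nu+1}$ is smooth and connected and the complex underlying $\cM$ has locally constant cohomology on $U$. By the localization and truncation triangles, $\cM$ is an iterated extension of objects
$$\cN[-\ell-d],\qquad\cN=j_!(V[d]).$$
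Here $j:U\hookrightarrow W$ is a stratum, $d=\dim U$, and $V$ is a variation of mixed Hodge structure with fibers $H^{\ell}(\cM_x)$. It is enough to treat one such object. The hypothesis says that $F^{\ell-k}V=0$ and $F^{-k}V^{\vee}=0$. Since $\D\cN=j_*\D(V[d])$, (S3) and (S4) give
$$F_{k-\ell-d}\,\cN=0\qquad\text{and}\qquad F_{k}\,\D\cN=0.$$
Now apply (S1). By the first equality, $\Omega^{p}(\cN[-\ell-d])$ has no terms in degrees $i\leq k$. By the second, $\Omega^{-p}(\D\cN)$ has no terms at all when $p\leq k$, and then $\Omega^{p}(\cN)\simeq0$ by (S2).
\end{proof}

\begin{prop}\label{key}
If $X$ has pre-$k$-rational singularities, then $\IOm{p}$ is a sheaf for $p\leq k$. Consequently,
$$\cH^{i}(\Omega^{p}(\cK))=0\quad\text{and}\quad Gr^{p}_{F}H^{p+i}_{c}(X,\cK)=0\qquad\text{whenever $p\leq k$ or $i\leq k$.}$$
\end{prop}

\begin{proof}
By the two lemmas, only the first assertion needs proof. Let $0\leq q\leq k$, and assume inductively that $\IOm{p}$ is a sheaf for $p\leq q-1$. The two lemmas, with $q-1$ in place of $k$, show that $\Omega^{n-q}(\cK)$ has no cohomology in degrees $\leq q-1$. By (S5) we have $\pH^{e}(\cK)=0$ for $e\geq n$, so by (S1) it has no cohomology in degrees $\geq q$ either. Thus $\Om{n-q}\simeq\IOm{n-q}$, and \eqref{selfdual} gives
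$$\IOm{q}\simeq\D(\Om{n-q})[-n].$$
The right side has no cohomology in positive degrees by assumption, and the left side has none in negative degrees by \eqref{terms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Consider the exact sequence of mixed Hodge structures
$$H^{i-1}_{c}(X,\cK)\to H^{i}_{c}(X,\Q)\to IH^{i}_{c}(X,\Q)\to H^{i}_{c}(X,\cK).$$
By Proposition \ref{key}, $Gr^{a}_{F}H^{\ell}_{c}(X,\cK)=0$ unless $k<a<\ell-k$. So the exact functor $Gr^{a}_{F}$ kills both outer terms if $a\leq k$ or $a\geq i-k$, which proves the first statement. For $\ell\leq 2k+1$ no integer $a$ satisfies $k<a<\ell-k$. Hence $H^{\ell}_{c}(X,\cK)=0$ in that range, which proves the second.
\end{proof}

\begin{rmk}\label{credit1}
Proposition \ref{key} shows that $\Om{p}\simeq\IOm{p}$ is a sheaf for $p\leq k$. This was first proved in \cite[Thm.~B]{SVV} and \cite[Prop.~9.4]{PSV}; see also \cite[Lemma 3.2]{KLV}. The isomorphism $\Om{n-q}\simeq\IOm{n-q}$ in its proof is due to Park and Popa \cite[Prop.~7.4]{PP}, and the degree count is that of \cite[Rmk.~2.5]{Hi}.

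Lemma \ref{stalks} adapts a classical argument for the fibers of a resolution of a rational singularity (see \cite[Lemma 1.2]{Na}). Its comparison of two filtrations is a local analogue of \cite[Prop.~2.4]{AH}. The case $p\leq k$ of Lemma \ref{spread} is close to the pointwise criterion of \cite[Thm.~D]{DOR}.
\end{rmk}

\begin{rmk}
The two comparison statements are known under the weaker assumption that $\Omega^{p}(\cK)\simeq0$ for $p\leq k$ \cite{Hi} \cite{Bu2}. Our proof covers this case too. The argument of Lemma \ref{stalks}, applied to $\cK$ with $r=k+1$, shows that $F^{k+1}$ is the whole of $H^{\ell}(\cK_x)\otimes\C$. The weights are again $\leq\ell$, so by Hodge symmetry Lemma \ref{spread} applies to $\cK$.
\end{rmk}

\section{pre-$k$-rational singularities and depth}

The notation is that of the previous section. In particular, $X$ is closed in the smooth variety $Y$, and the sheaves $G_i$ are those of \eqref{terms}. Local cohomology along $Z\subset X$ may be computed on $X$ or on $Y$.

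\begin{prop}\label{depthIC}
Let $k\geq0$, and let $Z\subset X$ be closed of codimension at least $k+2$. If $\IOm{p}$ is a sheaf for $p\leq k$, then
\begin{equation}\label{Gbound}
\depth_Z(G_i)\geq k+2-i\quad\text{for all $i\geq0$.}
\end{equation}
In particular, $\depth_Z(\IOm{p})\geq k+2$ for every $p$.
\end{prop}

\begin{proof}
A bounded complex $E$ with $\depth_Z(E^{i})\geq k+2-i$ for all $i$ has $\depth_Z(E)\geq k+2$. So the last assertion follows from \eqref{terms} and \eqref{Gbound}. For $i\geq k+2$, the inequality \eqref{Gbound} holds for any sheaf.

For $0\leq i\leq k$ we use induction on $i$. By \eqref{selfdual},
$$\bR\underline{\Gamma_Z}(\IOm{n-i})\simeq\bR\cH om_{\cO_X}\big(\IOm{i},\ \bR\underline{\Gamma_Z}(\omega_X^{\bullet})[-n]\big).$$
Here $\IOm{i}$ is a sheaf, and $\bR\underline{\Gamma_Z}(\omega_X^{\bullet})$ lies in degrees $\geq-\dim Z$, as one sees from the residual complex. Hence $\depth_Z(\IOm{n-i})\geq n-\dim Z\geq k+2$. The last term of $\IOm{n-i}$ is $G_i$, so there is an exact sequence of complexes
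$$0\to G_i[-i]\to\IOm{n-i}\to E\to0,$$
where $E$ consists of the terms of degree less than $i$. By induction, $\depth_Z(E)\geq k+2$. The long exact sequence of local cohomology now gives $\depth_Z(G_i[-i])\geq k+2$, which is \eqref{Gbound}.

For $i=k+1$ we must show that $\cH^{0}_{Z}(G_{k+1})=0$. There is an exact sequence
$$\cH^{0}_{Z}(F_{k+1-n}IC^{H}_{X})\to\cH^{0}_{Z}(G_{k+1})\to\cH^{1}_{Z}(F_{k-n}IC^{H}_{X}).$$
The $\cD_Y$-module $IC^{H}_{X}$ is simple with support $X\neq Z$, and its sections supported on $Z$ form a submodule. So the left term is zero. The sheaf $F_{k-n}IC^{H}_{X}$ is an iterated extension of $G_0,\dots,G_k$, each of which has depth at least $2$ along $Z$ by the previous paragraph. So the right term is zero as well.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmB} and \ref{ThmC}]
By Proposition \ref{key}, $\Omega^{p}(\cK)$ has no cohomology in degrees $\leq k$. The triangle \eqref{triangle} then shows that $\cH^{i}(\Om{p})\to\cH^{i}(\IOm{p})$ is bijective for $i\leq k$ and injective for $i=k+1$.

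Let $Z$ be closed of codimension at least $k+2$, and let $i\leq k+1$. In the exact sequence
$$\cH^{i-1}_{Z}(\Omega^{p}(\cK))\to\cH^{i}_{Z}(\Om{p})\to\cH^{i}_{Z}(\IOm{p}),$$
the left term vanishes because $\Omega^{p}(\cK)$ lies in degrees $\geq k+1$. The right term vanishes by Propositions \ref{key} and \ref{depthIC}. This proves Theorem \ref{ThmC}. When $k\leq n-2$ we may take $Z$ to be any closed point, which completes the proof of Theorem \ref{ThmB}.
\end{proof}

\begin{cor}\cite{Hi}\label{extension}
Suppose $X$ has pre-$k$-rational singularities and $\codim_X(S)\geq k+2$. Let $j:U\hookrightarrow X$ be the smooth locus. For every $p$, both maps
$$\cH^{i}(\Om{p})\to\cH^{i}(\IOm{p})\to R^{i}j_*\Omega^{p}_{U}$$
are bijective for $i\leq k$ and injective for $i=k+1$.
\end{cor}

\begin{proof}
The first map was treated above. For the second, apply Proposition \ref{depthIC} with $Z=S$ to the exact triangle $\bR\underline{\Gamma_S}(\IOm{p})\to\IOm{p}\to\bR j_*\Omega^{p}_{U}\xrightarrow{+1}$.
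\end{proof}

\begin{rmk}\label{credit2}
For a resolution $f:\tilde X\to X$, the decomposition theorem identifies $\cH^{0}(\IOm{p})$ with $f_*\Omega^{p}_{\tilde X}$ \cite[\S 8]{KS}. So the case $k=0$ of Corollary \ref{extension} contains the extension theorem of \cite{KS} for rational singularities. The strategy of controlling all $p$-forms by the first steps of the Hodge filtration on $IC^{H}_{X}$ originates in that paper. Passing inductively from the graded de Rham complexes to the sheaves $Gr^{F}_{i}$ is a standard device; compare \cite[Lemma 6.1]{Bu1}.
\end{rmk}

\section{On the local cohomological defect}

We end with an application, which plays no role in the proofs above. Let $m=\dim Y$. The local cohomological defect of $X$ is
$$\lcdef(X):=\max\{q\mid\cH^{q}_{X}(\cO_Y)\neq0\}-(m-n).$$
In \cite{Hi}, the following bound of Park and Popa is deduced from Theorem \ref{ThmB}. It can also be read off from the stalks of $\cK$.

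\begin{cor}\cite[Cor.~7.5]{PP}
Pre-$k$-rational singularities satisfy $\lcdef(X)\leq\max\{n-2k-3,0\}$.
\end{cor}

\begin{proof}
By Proposition \ref{key} and Lemma \ref{stalks}, the stalks of $\cK$ have no cohomology in degrees $\leq2k+1$. Hence $\pH^{e}(\cK)=0$ for $e\leq2k+1$, and so $\pH^{e}(\Q^{H}_{X})=0$ for $e<\min\{n,2k+3\}$. Under the Riemann--Hilbert correspondence, $\cH^{q}_{X}(\cO_Y)$ corresponds to the dual of $\pH^{m-q}(\C_X)$. It therefore vanishes for $q>m-\min\{n,2k+3\}$.
\end{proof}

\begin{thebibliography}{MOPW}

\bibitem[AH]{AH} D.~Arapura and S.~Hiatt, \emph{Differential forms and Hodge structures on singular varieties}, arXiv:2410.21007.

\bibitem[Bu1]{Bu1} A.~Burke, \emph{Local cohomological defect and a conjecture of Musta\c{t}\u{a}--Popa}, arXiv:2602.05197.

\bibitem[Bu2]{Bu2} A.~Burke, \emph{Zero-cycles and holomorphic forms in families}, arXiv:2611.34774.

\bibitem[DOR]{DOR} B.~Dirks, S.~Olano, and D.~Raychaudhury, \emph{A Hodge theoretic generalization of $\Q$-homology manifolds I: general case}, arXiv:2501.14065.

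\bibitem[FL]{FL} R.~Friedman and R.~Laza, \emph{Higher Du Bois and higher rational singularities}, arXiv:2205.04729.

\bibitem[Hi]{Hi} S.~Hiatt, \emph{Differential forms on varieties with pre-$k$-rational singularities}, arXiv:2509.04382.

\bibitem[JKSY]{JKSY} S.-J.~Jung, I.-K.~Kim, M.~Saito, and Y.~Yoon, \emph{Higher Du Bois singularities of hypersurfaces}, arXiv:2107.06619.

\bibitem[KLV]{KLV} S.~Kov\'acs, P.~Lank, and S.~Venkatesh, \emph{Simple criteria for higher rational singularities}, arXiv:2507.07351.

\bibitem[KS]{KS} S.~Kebekus and C.~Schnell, \emph{Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. \textbf{34} (2021), 315--368.

\bibitem[MOPW]{MOPW} M.~Musta\c{t}\u{a}, S.~Olano, M.~Popa, and J.~Witaszek, \emph{The Du Bois complex of a hypersurface and the minimal exponent}, Duke Math. J. \textbf{172} (2023), 1411--1436.

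\bibitem[Na]{Na} Y.~Namikawa, \emph{Deformation theory of singular symplectic $n$-folds}, Math. Ann. \textbf{319} (2001), 597--623.

\bibitem[PP]{PP} S.~G.~Park and M.~Popa, \emph{Hodge symmetry and Lefschetz theorems for singular varieties}, arXiv:2410.15638.

\bibitem[PSV]{PSV} M.~Popa, W.~Shen, and A.~D.~Vo, \emph{Injectivity and vanishing for the Du Bois complexes of isolated singularities}, arXiv:2409.18019.

\bibitem[Sa88]{Sa88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sa90]{Sa90} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Sa00]{Sa00} M.~Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. \textbf{316} (2000), 283--331.

\bibitem[SVV]{SVV} W.~Shen, S.~Venkatesh, and A.~D.~Vo, \emph{On $k$-Du Bois and $k$-rational singularities}, arXiv:2306.03977.

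\end{thebibliography}

\end{document}
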